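\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\arctanh}{arctanh}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ltwo}{\mathsf{L}^{2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Unitary Symmetries and Orthogonal Self-Dualities:\\ A Proof by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci, Franceschini, Giardin\`a, Groenevelt and Redig showed that the Meixner, Krawtchouk and Charlier self-dualities of the inclusion process, the exclusion process and independent random walkers are produced by explicit unitary symmetries. We give a short proof of their theorem, for the three processes at once. We compute the symmetry on a single function, the indicator of the empty site, whose image is constant. Since an exponential commutes with its exponent, the other indicators are sent to polynomials. Counting degrees then yields the hypergeometric formulas. No property of the three polynomial families is assumed, and the Baker--Campbell--Hausdorff formula is not used.

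\medskip\noindent
\emph{Key words:} self-duality; particle systems; unitary symmetries; discrete orthogonal polynomials

\noindent
\emph{Mathematics Subject Classification:} 60J27; 82C22; 33C45
\end{abstract}

\section{Introduction}

The symmetric inclusion process, the symmetric exclusion process and independent random walkers have self-duality functions that are products of orthogonal polynomials \cite{FG,Gro,RSau}. One way to construct a self-duality is to apply a symmetry of the generator to the diagonal self-duality that expresses reversibility \cite{GKRV}. Carinci, Franceschini, Giardin\`a, Groenevelt and Redig \cite[Theorem~3.1]{CFGGR} connected these two facts. For each process they gave (i) a two-parameter family of unitary symmetries, and (ii) the parameters at which the resulting self-duality is a Meixner, Krawtchouk or Charlier polynomial.

The work lies in (ii), which asks for every matrix entry of $\e^{TB}$, for a certain tridiagonal operator~$B$ and time~$T$. Our observation is that one column is enough. Let $\delta_x$ be the indicator of occupation number $x$. A scalar differential equation shows that $\e^{TB}\delta_0$ is a constant function. Tridiagonality gives $\delta_x=\varphi_x(B)\delta_0$ for a polynomial $\varphi_x$ of degree $x$, and so
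\[
\e^{TB}\delta_x=\varphi_x(B)\,\e^{TB}\delta_0=\mathrm{const}\cdot\varphi_x(B)\mathbf 1 .
\]
As $B$ is a difference operator with affine coefficients, the right-hand side is a polynomial of degree at most $x$. By unitarity these polynomials are orthogonal. Their explicit form follows because the duality function is symmetric in its two variables, which forces its Newton expansion to be diagonal.

Section~\ref{sec:pre} puts the three processes in a common notation and proves the elementary facts needed about them. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. The only outside tools beyond elementary calculus are the basic criterion for self-adjointness and Stone's theorem, which serve to define the exponentials.

We now compare with earlier proofs. In \cite{CFGGR}, where the inclusion process is treated in detail, the algebra is transferred to generating functions, a partial differential equation is solved by characteristics, and the solution is matched with the known generating function of the Meixner polynomials. That paper also offers a second route, through the Baker--Campbell--Hausdorff factorization of \cite{Truax}. The closest later work is by Floreani, Jansen and Wagner \cite{FJW}, who extend the inclusion case to the continuum, a setting we do not consider. They compute the M\"obius action of the unitary on all exponential states and again conclude by generating functions. The interpretation of these polynomials as matrix elements of group representations is much older \cite{BW,Koo}. A common derivation, see for example \cite{VZ}, conjugates the number operator by the exponential and compares the resulting recurrence with a tabulated one. Each of the arguments just described computes how the group acts on a whole family of functions or on the Lie algebra. The proof below avoids that computation, and it derives the polynomials without knowing them in advance.

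Several ingredients are classical. The orbit of $\delta_0$ consists of coherent states \cite{Per}; for the inclusion process it is a special case of the formulas in \cite{CFGGR,FJW}. The identity $\delta_x=\varphi_x(B)\delta_0$ is basic in the theory of Jacobi matrices, and Lemma~\ref{lem:group} is Carleman's argument from that theory \cite{Akh}. Lemma~\ref{lem:newton} is in the spirit of Eagleson's study of duality between degree and variable \cite{Eag}. Degree considerations were applied to the Markov semigroup in \cite{FJRW}, to show that orthogonalization preserves duality. We claim no novelty for the proof of (i), which is a standard argument (compare \cite[Section~4]{FJW}) included to settle all questions of domains. Our contribution is the proof of (ii).

\section{Preliminaries}\label{sec:pre}

Throughout, $(V,E)$ is an arbitrary finite graph and $\mathbb N=\{0,1,2,\dots\}$. The set of allowed occupation numbers at one site is $I\subseteq\mathbb N$. Functions may take complex values.

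\subsection{Stochastic duality}

\begin{Definition}[single site self-duality]
Let $(X_s)_{s\ge0}$ be a Markov process on $I^V$. A function $d$ on $I\times I$ is a \emph{single site self-duality function} if $D(\bx,\by)=\prod_{i\in V}d(x_i,y_i)$ satisfies
\begin{equation}\label{eq:dual}
\mathbb E_{\bx}D(X_s,\by)=\mathbb E_{\by}D(\bx,X_s),\qquad \bx,\by\in I^V,\quad s\ge0 .
\end{equation}
\end{Definition}

\subsection{Algebras and particle systems}

In each of the three processes a particle jumps from a site $i$ to a neighbour $l$ at rate $x_i(\lambda+\sigma x_l)$. The parameters, together with a constant $c$ and a probability measure $w$ on $I$, are as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
 & I & \lambda & \sigma & c & w(x)\\ \hline
\text{inclusion, SIP}(2k) & \mathbb N & 2k & 1 & p & \frac{(2k)_x}{x!}\,p^x(1-p)^{2k}\\
\text{exclusion, SEP}(2j) & \{0,\dots,2j\} & 2j & -1 & \frac p{1-p} & \binom{2j}{x}p^x(1-p)^{2j-x}\\
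\text{independent walkers, IRW} & \mathbb N & 1 & 0 & p & \frac{p^x}{x!}\,\e^{-p}
\end{array}
\]
Here $(a)_m=a(a+1)\cdots(a+m-1)$, $k>0$, $2j$ is a positive integer, and $0<p<1$ (for IRW, any $p>0$). Define
\[
Rf(x)=xf(x-1),\qquad Af(x)=(\lambda+\sigma x)f(x+1),\qquad Nf(x)=xf(x).
\]
Whenever an argument falls outside $I$, its coefficient vanishes. The generators of $\mathfrak{su}(1,1)$, $\mathfrak{su}(2)$ and the Heisenberg algebra used in \cite{CFGGR} are, in the three respective cases,
\begin{gather*}
(K^-,K^+,K^0)=(R,A,N+k),\qquad (J^-,J^+,J^0)=(R,A,N-j),\\
(a,a^\dagger,aa^\dagger)=(R,A,N).
\end{gather*}
The operator to be exponentiated is $B=R-cA$, that is,
\begin{equation}\label{eq:B}
Bf(x)=xf(x-1)-c(\lambda+\sigma x)f(x+1).
\end{equation}
All three measures satisfy $(x+1)w(x+1)=c(\lambda+\sigma x)w(x)$. Hence, for the scalar product of $\Ltwo(w)$,
\begin{equation}\label{eq:adj}
\langle Rf,g\rangle=c\langle f,Ag\rangle\qquad\text{if $f$ or $g$ has finite support.}
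\end{equation}

On $I^V$ we use the measure $\mu=w^{\otimes V}$. We write $R_i$ for $R$ acting on the variable $x_i$, put $\mathbf R=\sum_iR_i$, and do the same for $A$, $N$ and $B$. Let $H_n$ be the finite-dimensional space of functions supported on configurations with $n$ particles. These orthogonal spaces span the space $\mathscr F_0$ of finitely supported functions. Each is preserved by the generator of the process, which is
\[
L=\sum_{\{i,l\}\in E}L_{il},\qquad L_{il}=R_iA_l+R_lA_i-\lambda(N_i+N_l)-2\sigma N_iN_l .
\]

\begin{Lemma}[commutation with the dynamics]\label{lem:comm}
The Markov semigroup $(P_s)_{s\ge0}$ consists of self-adjoint contractions of $\Ltwo(\mu)$, which preserve each $H_n$ and commute with $\mathbf B$ on $\mathscr F_0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:adj}, $L$ is symmetric on $\mathscr F_0$. The definitions give $[A,R]=\lambda+2\sigma N$ and $[N,R]=R$, so
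\[
[L_{il},R_i]=R_l(\lambda+2\sigma N_i)-R_i(\lambda+2\sigma N_l).
\]
This is antisymmetric in $i,l$. Thus $L$ commutes with $\mathbf R$ on $\mathscr F_0$ and, by taking adjoints, with $\mathbf A$. The claims follow because on each $H_n$ the operator $P_s$ is the finite stochastic matrix $\e^{sL}$.
\end{proof}

\subsection{Self-dualities via symmetries}

We call a bounded operator $S$ on $\Ltwo(w)$ a \emph{symmetry} if $S^{\otimes V}$ commutes with every $P_s$, or equivalently with the generator of $(P_s)$ on $\Ltwo(\mu)$. The diagonal, or cheap, self-duality function of \cite{CFGGR} is $D^{\rm ch}_p(x,y)=\delta_{x,y}\,w(0)/w(y)$. We abbreviate $d_x=D^{\rm ch}_p(x,\cdot)$. The functions $d_x$, $x\in I$, form an orthogonal basis of $\Ltwo(w)$, and
\begin{equation}\label{eq:eval}
d_0=\delta_0,\qquad \langle f,d_x\rangle=w(0)f(x).
\end{equation}
The next lemma is the principle of \cite{GKRV}.

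\begin{Lemma}[from symmetries to self-dualities]\label{lem:sd}
If $S$ is a symmetry, then $d(x,y)=(Sd_x)(y)$ is a single site self-duality function.
\end{Lemma}

\begin{proof}
Put $d_{\bx}=\bigotimes_i d_{x_i}$, so that $D(\bx,\cdot)=S^{\otimes V}d_{\bx}$. Self-adjointness of $P_s$ is detailed balance, which can be written as the finite sum identity $\sum_{\bx'}P_s(\bx,\bx')d_{\bx'}=P_sd_{\bx}$. Apply $S^{\otimes V}$, commute it with $P_s$, and evaluate at $\by$. The result is \eqref{eq:dual}.
\end{proof}

\section{Orthogonal self-dualities from unitary symmetries}

For $x,y\in I$, the Meixner, Krawtchouk and Charlier polynomials are the terminating hypergeometric sums
\begin{gather*}
M(x,y;p)=\sum_{m=0}^{x\wedge y}\frac{(-x)_m(-y)_m}{m!\,(2k)_m}\Big(1-\frac1p\Big)^m,\qquad
K(x,y;p)=\sum_{m=0}^{x\wedge y}\frac{(-x)_m(-y)_m}{m!\,(-2j)_m}\Big(\frac1p\Big)^m,\\
C(x,y;p)=\sum_{m=0}^{x\wedge y}\frac{(-x)_m(-y)_m}{m!}\Big(-\frac1p\Big)^m .
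\end{gather*}
We use nothing about them beyond these definitions.

\subsection{Main result}\label{sec:main}

The following is \cite[Theorem~3.1]{CFGGR}. The exponents are first defined on finitely supported functions. Their exponentials are those of their closures, and the existence of these exponentials is part of the assertion.

\begin{Theorem}[unitary symmetries and their self-duality functions]\label{thm:main}
For $\alpha,\beta\in\mathbb R$ let
\[
S_{\alpha,\beta}=
\begin{cases}
\exp\big(\beta\big({-}K^++\tfrac1pK^-\big)\big)\exp(\ii\alpha K^0) & \text{for }{\rm SIP}(2k),\\[3pt]
\exp\big(\beta\big({-}J^++\tfrac{1-p}pJ^-\big)\big)\exp(\ii\alpha J^0) & \text{for }{\rm SEP}(2j),\\[3pt]
\exp\big(\beta(-pa^\dagger+a)\big)\exp(\ii\alpha aa^\dagger) & \text{for }{\rm IRW}.
\end{cases}
\]
\begin{enumerate}
\item[$(i)$] Every $S_{\alpha,\beta}$ is a unitary operator on $\Ltwo(w)$ and a symmetry. The function $(S_{\alpha,\beta}d_x)(y)$ is a single site self-duality function. The functions $S_{\alpha,\beta}d_x$, $x\in I$, form an orthogonal basis of $\Ltwo(w)$, with squared norms $\|d_x\|^2=w(0)^2/w(x)$.

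\item[$(ii)$] For $\hat\alpha=\pi$ and all $x,y\in I$,
\[
(S_{\hat\alpha,\hat\beta}\,d_x)(y)=
\begin{cases}
(p-1)^kM(x,y;p) & \text{for }{\rm SIP}(2k),\quad \hat\beta=\sqrt p\,\arctanh\sqrt p,\\[3pt]
(p-1)^jK(x,y;p) & \text{for }{\rm SEP}(2j),\quad \hat\beta=\sqrt{\tfrac p{1-p}}\,\arctan\sqrt{\tfrac p{1-p}},\\[3pt]
\e^{-p/2}\,C(x,y;p) & \text{for }{\rm IRW},\quad \hat\beta=1 .
\end{cases}
\]
\end{enumerate}
\end{Theorem}

The branches of the powers are left implicit in \cite{CFGGR}. They are dictated by $K^0=N+k$ and $J^0=N-j$, namely $(p-1)^k=\e^{\ii\pi k}(1-p)^k$ and $(p-1)^j=\e^{-\ii\pi j}(1-p)^j$.

\subsection{Proof of the main result}\label{sec:proof}

We use one lemma for each part of the theorem. The first rests on two textbook facts \cite[Sections~VIII.2 and~VIII.4]{ReedSimon}.
\begin{itemize}
\item If $G$ is densely defined and skew-symmetric, and each of the equations $G^*f=\pm f$ has only the zero solution, then the closure of $G$ equals $-G^*$ and is the unique skew-adjoint extension of~$G$.
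\item (Stone's theorem.) The skew-adjoint operators are exactly the generators of strongly continuous unitary groups. Such a group preserves the domain of its generator and commutes with the generator there.
\end{itemize}

\begin{Lemma}[existence of the exponential]\label{lem:group}
The closure of $\mathbf B|_{\mathscr F_0}$ is its unique skew-adjoint extension. It acts by the pointwise formula on the domain $\{f\in\Ltwo(\mu):\mathbf Bf\in\Ltwo(\mu)\}$. In particular, taking one site, this holds for $B$ on $\Ltwo(w)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:adj}, $\mathbf B|_{\mathscr F_0}$ is skew-symmetric, and its adjoint is $-\mathbf B$ on the stated domain. Also
\[
\|R_ig\|^2=c\sum_{\bx}(x_i+1)(\lambda+\sigma x_i)|g(\bx)|^2\mu(\bx),\qquad g\in\mathscr F_0,
\]
so $\mathbf R\colon H_n\to H_{n+1}$ has norm at most $C_0(n+1)$, with $C_0$ independent of $n$.

Suppose that $f\in\Ltwo(\mu)$ and $\mathbf Bf=\pm f$. Let $f_n$ be the component of $f$ in $H_n$, and put $r_n=\operatorname{Re}\langle\mathbf Rf_n,f_{n+1}\rangle$, $r_{-1}=0$. Pairing the equation with $f_m$ gives $\pm\|f_m\|^2=r_{m-1}-r_m$. Therefore
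\[
\frac1{n+1}\sum_{m=0}^n\|f_m\|^2=\frac{|r_n|}{n+1}\le C_0\|f_n\|\,\|f_{n+1}\| .
\]
The right-hand side is summable in $n$. The left-hand side is summable only if $f=0$.
\end{proof}

\begin{Lemma}[symmetric polynomial kernels]\label{lem:newton}
Let $Q\colon I\times I\to\mathbb R$ satisfy, for all $x,y\in I$:
\begin{enumerate}
\item[$(a)$] $Q(x,\cdot)$ is the restriction to $I$ of a polynomial of degree at most $x$;
\item[$(b)$] $Q(x,y)=Q(y,x)$;
\item[$(c)$] $\langle Q(x,\cdot),\mathbf 1\rangle=\delta_{x,0}$.
\end{enumerate}
Then $Q$ equals $M$, $K$ or $C$, according as $w$ is negative binomial, binomial or Poisson.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the forward difference. Newton's formula in both variables reads
\[
Q(x,y)=\sum_{m\le x,\ n\le y}q_{mn}\binom xm\binom yn,\qquad q_{mn}=(\Delta_x^m\Delta_y^nQ)(0,0).
\]
The coefficient $q_{mn}$ is a combination of $n$th differences of $Q(0,\cdot),\dots,Q(m,\cdot)$. By $(a)$ it vanishes for $n>m$, and then by $(b)$ also for $n<m$. So $(c)$ becomes
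\[
\sum_{m\le x}q_{mm}b_m\binom xm=\delta_{x,0}=\sum_{m\le x}(-1)^m\binom xm,\qquad\text{where}\quad b_m=\sum_{y\in I}\binom ym w(y)>0 .
\]
Induction on $m\in I$ gives $q_{mm}=(-1)^m/b_m$, that is,
\[
Q(x,y)=\sum_{m=0}^{x\wedge y}\frac{(-x)_m(-y)_m}{m!}\cdot\frac{(-1)^m}{m!\,b_m}.
\]
The factorial moments $m!\,b_m$ of the three distributions are $(2k)_m\big(\frac p{1-p}\big)^m$, $(-2j)_m(-p)^m$ and $p^m$. Substituting them gives the definitions of $M$, $K$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:group}, $U_t=\e^{tB}$ is a unitary group on $\Ltwo(w)$. In the common notation,
\begin{equation}\label{eq:S}
S_{\alpha,\beta}=\e^{\ii\alpha\kappa}\,U_t\,\e^{\ii\alpha N},
\end{equation}
where $(\kappa,t)$ is $(k,\beta/c)$ for SIP, $(-j,\beta/c)$ for SEP, and $(0,\beta)$ for IRW.

\medskip\noindent
\emph{Part $(i)$.} All factors in \eqref{eq:S} are unitary, which gives the claims on orthogonality and norms. By the product rule, the generator of $U_t^{\otimes V}$ extends $\mathbf B|_{\mathscr F_0}$, so it is the closure of that operator. The bounded operator $P_s$ commutes with this closure by Lemma~\ref{lem:comm}, and hence with $U_t^{\otimes V}$. It also commutes with $(\e^{\ii\alpha N})^{\otimes V}$, which is a scalar on each $H_n$. Thus $S_{\alpha,\beta}$ is a symmetry, and Lemma~\ref{lem:sd} gives the self-duality.

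\medskip\noindent
\emph{Part $(ii)$, the image of $\delta_0$.} Let $z(t)$ solve $z'=1-\sigma cz^2$ with $z(0)=0$. Since $\sigma c<1$, it increases and reaches $1$ at time
\[
T=\int_0^1\frac{\mathrm dz}{1-\sigma cz^2}.
\]
For $\sigma=1,-1,0$ this is $\arctanh(\sqrt c)/\sqrt c$, $\arctan(\sqrt c)/\sqrt c$ and $1$. In each case, therefore, $\beta=\hat\beta$ means $t=T$ in \eqref{eq:S}.

For $0\le t\le T$ put $u_t(y)=\gamma(t)z(t)^y$, where $\gamma(t)=\exp\big({-}c\lambda\int_0^tz(s)\,\mathrm ds\big)$. Then $u_0=\delta_0$ and
\[
\partial_tu_t(y)=\gamma\,\big(yz^{y-1}-c(\lambda+\sigma y)z^{y+1}\big)=Bu_t(y).
\]
Uniformly in $t$, this is bounded by a multiple of the function $1+y$, which lies in $\Ltwo(w)$. So $u_t$ is in the domain of $B$ and, by dominated convergence, the equation holds in $\Ltwo(w)$. It follows that $U_{-t}u_t$ has zero derivative. Hence $U_T\delta_0=u_T$, which is a positive constant. Comparing norms,
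\begin{equation}\label{eq:vac}
U_T\delta_0=\sqrt{w(0)}\;\mathbf 1 .
\end{equation}

\medskip\noindent
\emph{Part $(ii)$, the whole kernel.} Let $\Pi=\e^{\ii\pi N}$ be multiplication by $(-1)^x$, and set
\[
W=U_T\Pi,\qquad Q(x,y)=w(0)^{-1/2}\,(Wd_x)(y).
\]
We check the three hypotheses of Lemma~\ref{lem:newton}.

$(a)$ If $x$ and $x+1$ lie in $I$, then by \eqref{eq:B} the function $B\delta_x$ is $(x+1)\delta_{x+1}$ plus a real multiple of $\delta_{x-1}$, where $\delta_{-1}=0$. By induction, $\delta_x=\varphi_x(B)\delta_0$ for a real polynomial $\varphi_x$ of degree $x$. Since $U_T$ commutes with $B$, \eqref{eq:vac} gives
\[
U_T\delta_x=\sqrt{w(0)}\;\varphi_x(B)\mathbf 1 .
\]
By \eqref{eq:B} again, $B$ maps real polynomials to real polynomials and raises the degree by at most one. So $Q(x,\cdot)$, being a real multiple of $U_T\delta_x$, is a real polynomial of degree at most $x$.

$(b)$ From $\Pi B\Pi=-B$ we get $\Pi U_{-T}=U_T\Pi$, which says that $W^*=W$. By \eqref{eq:eval}, $Q(x,y)=w(0)^{-3/2}\langle Wd_x,d_y\rangle$. Thus $Q$ is Hermitian and real, hence symmetric.

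$(c)$ By \eqref{eq:vac}, $Q(0,\cdot)=\mathbf 1$. As $W$ is unitary, $\langle Q(x,\cdot),\mathbf 1\rangle=\langle d_x,d_0\rangle/w(0)=\delta_{x,0}$.

Lemma~\ref{lem:newton} now identifies $Q$ with $M$, $K$ or $C$. Finally, \eqref{eq:S} gives
\[
(S_{\hat\alpha,\hat\beta}\,d_x)(y)=\e^{\ii\pi\kappa}\sqrt{w(0)}\;Q(x,y),
\]
and the prefactor is $\e^{\ii\pi k}(1-p)^k$, $\e^{-\ii\pi j}(1-p)^j$ or $\e^{-p/2}$, as claimed.
\end{proof}

\begin{Remark}[the role of Lemma~\ref{lem:newton}]
Property $(a)$ and unitarity already show that the $Q(x,\cdot)$ are the orthogonal polynomials of $w$, and $(b)$ fixes the normalization $Q(x,0)=Q(0,x)=1$. A reader who takes the classical orthogonality of $M$, $K$ and $C$ as known may therefore skip Lemma~\ref{lem:newton}. With the lemma, their orthogonality, norms and completeness are consequences of the proof.
\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{Akh}
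Akhiezer N.I., The classical moment problem and some related questions in analysis, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BW}
Basu D., Wolf K.B., The unitary irreducible representations of ${\rm SL}(2,\mathbb R)$ in all subgroup reductions, \emph{J.~Math. Phys.} \textbf{23} (1982), 189--205.

\bibitem{CFGGR}
Carinci G., Franceschini C., Giardin\`a C., Groenevelt W., Redig F., Orthogonal dualities of Markov processes and unitary symmetries, \emph{SIGMA} \textbf{15} (2019), 053, 27~pages, arXiv:1812.08553.

\bibitem{Eag}
Eagleson G.K., A duality relation for discrete orthogonal systems, \emph{Studia Sci. Math. Hungar.} \textbf{3} (1968), 127--136.

\bibitem{FJRW}
Floreani S., Jansen S., Redig F., Wagner S., Intertwining and duality for consistent Markov processes, arXiv:2112.11885.

\bibitem{FJW}
Floreani S., Jansen S., Wagner S., Intertwinings for continuum particle systems: an algebraic approach, \emph{SIGMA} \textbf{20} (2024), 046, arXiv:2311.08763.

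\bibitem{FG}
Franceschini C., Giardin\`a C., Stochastic duality and orthogonal polynomials, \emph{Springer Proc. Math. Stat.} \textbf{300} (2019), 187--214.

\bibitem{GKRV}
Giardin\`a C., Kurchan J., Redig F., Vafayi K., Duality and hidden symmetries in interacting particle systems, \emph{J.~Stat. Phys.} \textbf{135} (2009), 25--55.

\bibitem{Gro}
Groenevelt W., Orthogonal stochastic duality functions from Lie algebra representations, \emph{J.~Stat. Phys.} \textbf{174} (2019), 97--119, arXiv:1709.05997.

\bibitem{Koo}
Koornwinder T.H., Krawtchouk polynomials, a unification of two different group theoretic interpretations, \emph{SIAM J. Math. Anal.} \textbf{13} (1982), 1011--1023.

\bibitem{Per}
Perelomov A., Generalized coherent states and their applications, Springer, Berlin, 1986.

\bibitem{RSau}
Redig F., Sau F., Factorized duality, stationary product measures and generating functions, \emph{J.~Stat. Phys.} \textbf{172} (2018), 980--1008.

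\bibitem{ReedSimon}
Reed M., Simon B., Methods of modern mathematical physics.~I. Functional analysis, revised ed., Academic Press, New York, 1980.

\bibitem{Truax}
Truax D.R., Baker--Campbell--Hausdorff relations and unitarity of ${\rm SU}(2)$ and ${\rm SU}(1,1)$ squeeze operators, \emph{Phys. Rev.~D} \textbf{31} (1985), 1988--1991.

\bibitem{VZ}
Vinet L., Zhedanov A., Representations of the Schr\"odinger group and matrix orthogonal polynomials, \emph{J.~Phys.~A} \textbf{44} (2011), 355201, arXiv:1105.0701.

\end{thebibliography}

\end{document}
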